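\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Non-crossing partitions and strong convexity\\[4pt]
in the dual braid complex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{abstract}
We study the dual braid complex $K_n$, which is built from the lattice
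$NC(n)$ of non-crossing partitions, and which Brady and McCammond
conjectured to be CAT(0). For every $n$ we construct a
braid-invariant function $D$ on $K_n \times K_n$ which equals the
squared distance on each simplex, and which satisfies the CAT(0)
inequality, with the Euclidean constant, along all local geodesics.
It follows that $K_n$ has no geodesic loops, that two points of a
simplex are joined by only one local geodesic, and that the closed
geodesics in the diagonal link of $NC(n)$ are longer than $\pi$. The
conjecture itself, which asks for length at least $2\pi$, is not
settled here.

We also obtain such a function for the braid groups of the annulus
(type B), and for the Artin groups of affine types A and C.
\end{abstract}

\section{Introduction}

Fix an integer $n \geq 3$, and let $NC(n)$ be the lattice of
non-crossing partitions of $\{1, \ldots, n\}$. Each $\sigma \in NC(n)$
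determines an element $\delta_\sigma$ of the braid group $\Br_n$,
which rotates every block of $\sigma$ by one step counterclockwise. We
write $\delta$ for the braid given by the partition with one block,
and $|g|$ for the exponent sum of a braid $g$. We put $g \leq g'$ when
$g^{-1}g'$ is a product of braids $\delta_\sigma$. The {\bf dual braid
complex} $K_n$ has vertex set $\Br_n$, and its simplices are the
chains
\[
g_0 < g_1 < \cdots < g_m \leq g_0 \delta .
\]
Each simplex is made Euclidean by giving the edge $g_i < g_j$ the
length $\sqrt{|g_j| - |g_i|}$. The resulting path metric $d$ is the
{\bf orthoscheme metric}. The group $\Br_n$ acts on $K_n$ freely,
properly and cocompactly, by isometries.

Brady and McCammond \cite{BM10} conjectured that $K_n$ is CAT(0) for
all $n$, which would show that braid groups are CAT(0) groups. The
conjecture says that for every point $y$ and every unit speed geodesic
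$\gamma$, the function
\begin{equation} \label{eqn:cat}
\theta \mapsto d( \gamma(\theta), y)^2 - \theta^2
\end{equation}
is convex. Our main result is that this holds for all $n$ after $d^2$
is replaced by a majorant which agrees with it on simplices. Local
geodesics will always have unit speed.

\begin{thm} \label{theorem1}
There exists a function $D : K_n \times K_n \to [0, \infty)$,
invariant under the diagonal action of $\Br_n$, with the following
properties.

$1^o$ If $x$ and $y$ lie in a common simplex, then $D(x,y) = d(x,y)^2$.

$2^o$ For every $y \in K_n$ and every local geodesic $\gamma$ of
$K_n$, the function
\[
\theta \mapsto D( \gamma(\theta), y) - \theta^2
\]
is convex.

$3^o$ One has $d^2 \leq D$. For every $R>0$ there is a constant
$C = C(n,R)$ such that $D(x,y) \leq C^2 d(x,y)^2$ whenever
$d(x,y) \leq R$.
\end{thm}

Part $2^o$ applies to local geodesics of any length, not only to
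shortest paths. For this reason it yields several global consequences
of the conjecture.

\begin{thm} \label{theorem2}
$1^o$ A local geodesic of $K_n$ with endpoints $x$ and $y$, where
$d(x,y) \leq R$, has length at most $C(n,R) \, d(x,y)$. In particular
every local geodesic is injective, and every local geodesic ray is a
proper map.

$2^o$ If $x$ and $y$ lie in a common simplex, then the straight
segment is the only local geodesic of $K_n$ which joins them.

$3^o$ No non-constant geodesic loop in the classifying space
$\Br_n \backslash K_n$ is null-homotopic.
\end{thm}

\begin{notation}
We denote by $\Lambda_n$ the link in $K_n$ of the edge $1 < \delta$.
This is the {\bf diagonal link} of $NC(n)$. It is the order complex of
$NC(n)$ without its least and greatest elements, equipped with a
piecewise spherical metric. A simplex of $\Lambda_n$ will be called a
{\bf boundary simplex} if each of its vertices is a partition whose
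only non-singleton block is a cyclic interval.
\end{notation}

By Gromov's link condition, the conjecture of Brady and McCammond
amounts to the statement that the closed local geodesics of all the
links $\Lambda_n$ have length at least $2\pi$.

\begin{thm} \label{theorem3}
Let $\zeta$ be a local geodesic of $\Lambda_n$ of length at most
$\pi$. Then $\zeta$ is injective, and it is a shortest path if it
starts in a boundary simplex. Thus every closed local geodesic of
$\Lambda_n$ has length greater than $\pi$, and those which meet a
boundary simplex have length at least $2\pi$.
\end{thm}

\begin{remark}
The theorems above belong to two lines of earlier work.

\vspace{6pt}

{\em Framework I: non-crossing partitions and curvature.}

The poset $NC(n)$ is an interval in the symmetric group, and its
lattice property underlies the dual presentation of $\Br_n$ and the
contractibility of $K_n$ \cite{BKL98, Br01, Be03}. Nica and Oancea
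\cite{NO09} realized the annular non-crossing partitions of types B
and D as intervals of the same kind, and examined when they form
lattices. Curvature is the finer question that comes after the lattice
property; in \cite{BM10}, a failure of the lattice property is the
first of a series of short loops which one has to exclude from the
links. The complex $K_n$ was proved to be CAT(0) for $n \leq 5$ in
\cite{BM10}, for $n=6$ by Haettel, Kielak and Schwer \cite{HKS16}, and
for $n=7$ by Jeong \cite{J23}. The last two proofs embed $\Lambda_n$
in a spherical building and analyze the points at which a geodesic can
turn. The vertices of our boundary simplices are the ``universal''
vertices which play a central role in \cite{HKS16}. Our arguments are
uniform in $n$, and do not assume that the links of smaller rank are
CAT(1).

\vspace{6pt}

{\em Framework II: convex functions on spaces of braids.}

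Panov and Petrunin \cite{PP26} proved that there are no geodesic loops
in the universal cover of $\bC^n$ branched along the braid
arrangement. This is a different space, on which the braid group does
not act properly. Their method is to show that the lengths of
tightened curves are convex functions, by pushing the punctures which
lie on one side of the curve. The variation in our Section 3 is of a
similar kind, and so is the deduction of injectivity from convexity.
The additional feature of Theorem \ref{theorem1} is that one obtains
the full inequality (\ref{eqn:cat}), for a function attached
equivariantly to every point.
\end{remark}

\begin{remark}
Theorem \ref{theorem1} does not prove that $K_n$ is CAT(0). The
function $D$ differs from $d^2$ already for $n=4$ (Remark
\ref{rem:example}), and Theorem \ref{theorem3} leaves open the
possibility of closed geodesics with length between $\pi$ and $2\pi$.
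\end{remark}

\begin{remark}
{\em (Organization of the paper.)} Section 2 describes $K_n$ in terms
of filtrations and of arcs in the punctured plane. In Section 3 we
produce concave functions on the local model of $K_n$. Section 4
introduces the shear numbers which allow these functions to be glued
together. Theorem \ref{theorem1} is proved in Section 5, and Theorems
\ref{theorem2} and \ref{theorem3} in Section 6. Section 7 treats the
annulus.
\end{remark}

\section{Background and notations}

\subsection{Partitions}

We put $r := n-1$, and we read the elements of $\{1, \ldots, n\}$
modulo $n$. The {\bf cyclic interval} $[i,j]$ is the set
$\{i, i+1, \ldots, j\}$; the empty set also counts as a cyclic
interval. Partitions are ordered by reverse refinement. The extreme
elements of $NC(n)$ are $0_n$ and $1_n$, and the rank $|\sigma|$ is
$n$ minus the number of blocks of $\sigma$. We write $\sigma(k)$ for
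the element which follows $k$ in its block, in cyclic order.

For a cyclic interval $I$, let $\beta_I$ be the partition which has
$I$ as a block (if $I \neq \emptyset$) and is otherwise made of
singletons. We denote
\[
|\sigma|_I := |\sigma \wedge \beta_I| =
|I| - \# \{ \mbox{blocks of $\sigma$ which meet $I$} \} .
\]

We will use the following facts from \cite{BKL98, Br01}. The map
$\sigma \mapsto \delta_\sigma$ is a poset isomorphism from $NC(n)$
onto $\{ g \mid 1 \leq g \leq \delta \}$, and $|\delta_\sigma| =
|\sigma|$. Conjugation by $\delta$ permutes the $\delta_\sigma$. The
complex $K_n$ is contractible.

\subsection{Geodesics}

In a piecewise Euclidean or spherical complex with finitely many
shapes of cells, points of the same component are joined by shortest
paths, and a compact local geodesic consists of finitely many
segments, each contained in a cell. In the Euclidean cone over a
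spherical complex, the cone over a local geodesic is a flat sector,
and straight segments in this sector which avoid the apex are local
geodesics. See Chapters I.5 and I.7 of \cite{BH99}. By the
Cauchy--Schwarz inequality, a shortest path with unit speed minimizes
the energy $\int \| \gamma' \|^2$ among the paths which have the same
endpoints and the same parameter interval.

\subsection{The space \boldmath{$Y_n$} of filtrations}

Let $0_n = \sigma_0 < \sigma_1 < \cdots < \sigma_r = 1_n$ be a maximal
chain in $NC(n)$, and let $h_1 \geq \cdots \geq h_r$ be real numbers.
With the convention $h_0 = +\infty$ and $h_{r+1} = -\infty$, define
\[
x : \bR \to NC(n), \qquad x(t) = \sigma_k \ \mbox{ for }
h_{k+1} < t \leq h_k .
\]
Such a function is called a {\bf filtration}. Its {\bf heights} can be
recovered from the formula $h_k(x) = \max \{ t \mid |x(t)| \geq k \}$.
We put $h(x) := (h_1(x), \ldots, h_r(x))$ and
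$\deg x := h_1(x) + \cdots + h_r(x)$.

The filtrations with values in a given maximal chain form a {\bf
chamber}, which we identify isometrically with
$\{ h_1 \geq \cdots \geq h_r \} \subseteq \bR^r$. Let $Y_n$ be the
union of the chambers, with its path metric. The filtrations with
heights in $[0,1]$ form the orthoscheme complex of $NC(n)$. The space
$Y_n$ is the product of $\bR$ with the Euclidean cone over
\begin{equation} \label{eqn:link}
\Lambda_n = \{ x \in Y_n \mid \deg x = 0, \ \| h(x) \| = 1 \} .
\end{equation}

\subsection{Columns and charts of \boldmath{$K_n$}}

A maximal simplex of $K_n$ extends uniquely to a chain
$(g_k)_{k \in \bZ}$ with $|g_k| = k$ and $g_{k+r} = g_k \delta$. Given
a non-increasing real sequence $(h_k)_{k \in \bZ}$ with
$h_{k+r} = h_k - 1$, define
\[
x : \bR \to \Br_n, \qquad x(t) = g_k \ \mbox{ for }
h_{k+1} < t \leq h_k .
\]
Note that $x(t-1) = x(t)\delta$. We identify $x$ with the point of
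$K_n$ whose barycentric coordinate at a vertex $g$ is the measure of
$\{ t \in (0,1] \mid x(t) = g \}$. Each point of $K_n$ corresponds to
exactly one such function. As before, the heights $h_k(x)$ depend only
on $x$, and we put $h(x) := (h_1(x), \ldots, h_r(x))$ and
$\deg x := h_1(x) + \cdots + h_r(x)$.

The points obtained from one chain $(g_k)$ form a {\bf column}
(compare \cite{BM10}). The simplex $g_j < \cdots < g_{j+r}$ is the
part of the column where
$1 \geq h_{j+1} \geq \cdots \geq h_{j+r} \geq 0$, and the orthoscheme
metric on it is the Euclidean metric in these coordinates. Hence
$h : K_n \to \bR^r$ is $1$-Lipschitz, and it maps each column
isometrically onto the convex set
$\{ h_1 \geq \cdots \geq h_r \geq h_1 - 1 \}$.

For $g \in \Br_n$ with $|g| = j$, and for $a \in \bR$, consider the
open set
\[
V(g,a) := \{ x \in K_n \mid x(a) = g, \ h_{j+1}(x) < a < h_j(x) \} .
\]
These sets cover $K_n$; we call them {\bf charts}. For $x \in V(g,a)$,
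the equation $x(t) = g \, \delta_{\overline{x}(t)}$ ($a-1 < t \leq a$)
defines a filtration $\overline{x} \in Y_n$, with
\begin{equation} \label{eqn:chart}
h_k( \overline{x} ) = h_{j+k}(x) \quad (1 \leq k \leq r), \qquad
\deg \overline{x} = \deg x - j .
\end{equation}
The map $x \mapsto \overline{x}$ is a bijection onto the open set of
filtrations with heights in $(a-1,a)$, and it matches the columns
through $g$ with the chambers of $Y_n$. It is therefore a local
isometry.

\subsection{Arcs and quadrangulations}

We now recall, in the form that we need, the familiar passage from
non-crossing partitions to non-crossing pairings of $2n$ points.

Let $S$ be the plane $\bC$ punctured at the $n$ points
$e^{2 \pi i k/n}$, with its complete hyperbolic metric. An {\bf arc}
is a simple geodesic going from one of these $n$ punctures to
$\infty$. We call its right side {\bf upper} and its left side {\bf
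lower}. The group $\Br_n$ acts on arcs, through their isotopy classes.

Cutting $S$ along the $n$ radial arcs gives an ideal $2n$-gon
$\Delta$. In counterclockwise order its vertices are
$p_1, b_1, \ldots, p_n, b_n$. The {\bf white} vertices $p_k$ are the
punctures, and the {\bf black} vertices $b_k$ lie at $\infty$. The
braid $\delta_\sigma$ carries the $k$-th radial arc to the chord
$p_{\sigma(k)} b_k$ of $\Delta$; we call these $n$ chords the {\bf
chords of $\sigma$}. A chord which is not a side of $\Delta$ is called
{\bf inner}.

Suppose that $\tau$ covers $\sigma$ in $NC(n)$, by merging two blocks
$B$ and $B'$. There are unique disjoint cyclic intervals
$[i,j] \supseteq B$ and $[i',j'] \supseteq B'$ such that $i,j \in B$
and $i',j' \in B'$. In passing from $\sigma$ to $\tau$, the chords
$p_i b_j$ and $p_{i'} b_{j'}$ are replaced by the other two sides of
the quadrilateral
\begin{equation} \label{eqn:quad}
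Q = ( p_i, b_j, p_{i'}, b_{j'} ) .
\end{equation}
This quadrilateral lies on the lower side of the two old chords, and
on the upper side of the two new ones. If we attach to each block $B$
the convex hull of $\{ p_k, b_k \mid k \in B \}$, then $Q$ is precisely
the region added by the merger. Hence the $r$ steps of a maximal chain
give quadrilaterals $Q_1, \ldots, Q_r$ which tile $\Delta$. An inner
chord which has $Q_k$ on its upper side and $Q_l$ on its lower side is
created at step $k$ and removed at step $l$.

Let $\cA(g)$ be the image under $g \in \Br_n$ of the set of radial
arcs. Then $\cA(g\delta) = \cA(g)$, and $\cA(g \delta_\sigma)$ consists
of the chords of $\sigma$ drawn in the polygon $g\Delta$. So for a
column with chain $(g_k)$, the set
\[
\cQ := \bigcup_{k \in \bZ} \cA(g_k)
\]
cuts $S$ into $r$ ideal quadrilaterals $Q_k$, with $k \in \bZ / r\bZ$.
Here $Q_k$ corresponds to the step $g_{k-1} < g_k$. This labelling
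does not depend on which polygon $g_j \Delta$ is used. Indeed, $Q_k$
has an inner side because $n \geq 3$, so the set
$\cA(g_{k-1}) \setminus \cA(g_k)$ is not empty, and $Q_k$ is the
quadrilateral on the lower side of any arc in this set.

\begin{notation}
The {\bf weight} $\ell_\alpha(x)$ of an arc $\alpha$ at a point
$x \in K_n$ is the measure of
$\{ t \in (0,1] \mid \alpha \in \cA(x(t)) \}$.
\end{notation}

Any other interval of length 1 can be used in place of $(0,1]$. If $x$
lies in a column, then only the arcs of the corresponding $\cQ$ can
have non-zero weight. Since $\cA(g)$ contains exactly one arc from
each puncture $p$, we have
\begin{equation} \label{eqn:weightsum}
\sum_{\alpha \ \mathrm{starting \ at} \ p} \ell_\alpha(x) = 1 .
\end{equation}
If $c \in \cQ$ is an inner chord of $g_j \Delta$, with $Q_k$ on its
upper side and $Q_l$ on its lower side ($j < k < l \leq j+r$), then
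for $x$ in the column we have
\begin{equation} \label{eqn:weight}
\ell_c(x) = h_k(x) - h_l(x) .
\end{equation}

\section{Concave functions on \boldmath{$Y_n$}}

In this section $I$ is a cyclic interval.

\begin{defn} \label{def:deg}
Given a maximal chain $(\sigma_k)$ in $NC(n)$, let $A_I$ be the set of
those $k \in \{1, \ldots, r\}$ for which both of the blocks merged at
the step $\sigma_{k-1} < \sigma_k$ meet $I$. For $x$ in the
corresponding chamber we put
\[
\deg_I x := \sum_{k \in A_I} h_k(x) .
\]
\end{defn}

The set $A_I$ consists of the steps at which $|\sigma_k|_I$ increases.
Thus it has $|1_n|_I$ elements, whatever the chain, and
\begin{equation} \label{eqn:count}
\# \{ k \in A_I \mid h_k(x) \geq t \} = |x(t)|_I .
\end{equation}
It follows that $\deg_I$ is a well-defined continuous function on
$Y_n$, linear on each chamber.

The next lemma is a form of the well-known fact that $\beta_I$ is a
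modular element of $NC(n)$. The join in it is taken in the lattice of
all partitions.

\begin{lemma} \label{lemma:modular}
Let $\sigma \leq \tau$ in $NC(n)$. The partition
$\rho := \sigma \vee ( \tau \wedge \beta_I )$ is non-crossing, and
\[
|\rho| = |\sigma| + |\tau|_I - |\sigma|_I .
\]
\end{lemma}

\begin{proof}
The blocks of $\rho$ are of two kinds. First, there are the blocks of
$\sigma$ which miss $I$. Second, for each block $T$ of $\tau$ which
meets $I$, there is the union $T'$ of those blocks of $\sigma$ which
are contained in $T$ and meet $I$. Counting them gives the formula for
$|\rho|$.

Two blocks of the same kind do not cross, because $\sigma$ and $\tau$
are non-crossing. Let $B$ be a block of the first kind. The interval
$I$ lies in a single gap between consecutive elements of $B$, and then
so does every block of $\sigma$ which meets $I$. Hence $B$ does not
cross any of the blocks $T'$.
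\end{proof}

\begin{prop} \label{prop:concave}
Let $\gamma$ be a local geodesic of $Y_n$. Then

$1^o$ $\deg_I \gamma(\theta)$ is a concave function of $\theta$;

$2^o$ $\deg \gamma(\theta)$ is an affine function of $\theta$;

$3^o$ $\| h( \gamma(\theta)) \|^2 - \theta^2$ is an affine function of
$\theta$.
\end{prop}

\begin{proof}
The statements are local, so we may assume that $\gamma$ is a shortest
path, defined on a compact interval. Let $\varphi$ be a continuous
piecewise affine function on this interval which vanishes at both
ends. We abbreviate $h(\gamma(\theta))$ to $h$.

$1^o$ For $x \in Y_n$ and $s \geq 0$ put
\[
( \Phi_s x)(t) := x(t) \vee \bigl( x(t-s) \wedge \beta_I \bigr) .
\]
This is a non-increasing, left-continuous step function of $t$, and by
Lemma \ref{lemma:modular} it is a filtration. Clearly $\Phi_0 x = x$.
The lemma and (\ref{eqn:count}) give
\[
| (\Phi_s x)(t) | = \# \{ k \notin A_I \mid h_k(x) \geq t \}
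+ \# \{ k \in A_I \mid h_k(x) + s \geq t \} .
\]
So the heights of $\Phi_s x$ are obtained, up to order, by adding $s$
to the heights of $x$ which are indexed by $A_I$.

Suppose that $\varphi \geq 0$, and for $\eps > 0$ let
$\gamma_\eps(\theta) := \Phi_{\eps \varphi(\theta)} \gamma(\theta)$.
Subdivide the parameter interval into finitely many closed pieces, on
each of which $\gamma$ stays in one chamber, and the $2r$ functions
$h_k$ and $h_k + \eps \varphi$ are affine and keep a fixed weak order.
On such a piece, all the values of the filtrations
$\gamma_\eps(\theta)$ belong to one chain of $NC(n)$, and their
heights are affine in $\theta$. Thus $\gamma_\eps$ is a piecewise
linear path in $Y_n$, with the same endpoints as $\gamma$. Its energy
is
\[
\int \Bigl( \sum_{k \notin A_I} (h_k')^2 +
\sum_{k \in A_I} (h_k' + \eps \varphi')^2 \Bigr)
= \int \| h' \|^2 + 2 \eps \int \varphi' \cdot (\deg_I \gamma)'
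+ \eps^2 \, |1_n|_I \int (\varphi')^2 .
\]
As $\gamma$ minimizes energy, we get
$\int \varphi' \cdot (\deg_I \gamma)' \geq 0$ for every
$\varphi \geq 0$. This says that $\deg_I \gamma$ is concave.

$2^o$ Add $\eps \varphi(\theta)$ to all the heights of
$\gamma(\theta)$. This is allowed for both signs of $\eps$, so the
same calculation gives $\int \varphi' \cdot (\deg \gamma)' = 0$.

$3^o$ Multiply all the heights of $\gamma(\theta)$ by
$1 + \eps \varphi(\theta)$, which is allowed for small $\eps$ of both
signs. The derivative of the energy at $\eps = 0$ must vanish, so
\[
\int \bigl( \varphi \, \| h' \|^2 + \varphi' \, \langle h, h' \rangle
\bigr) = 0 .
\]
Since $\| h' \| = 1$, this says that $( \| h \|^2 )'' = 2$ in the
sense of distributions.
\end{proof}

\section{Shear numbers}

The functions $\deg_I$ depend on a chart. In this section we express
their gradients in terms of arcs, which makes it possible to compare
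different charts. The numbers that appear are analogues, for
quadrangulations, of the shear coordinates of a lamination with
respect to an ideal triangulation (see e.g.\ \cite{FT18}).

We work in the hyperbolic plane, viewed as the universal cover of $S$.
A lift $\widetilde{\alpha}$ of an arc goes from a white ideal point to
a black one. Let $U(\widetilde{\alpha})$ be the open interval of the
circle at infinity which runs counterclockwise from the white endpoint
to the black one; it lies on the upper side of $\widetilde{\alpha}$.

\begin{defn} \label{def:shear}
$1^o$ Let $Q$ be an ideal quadrilateral with vertices $p, b, p', b'$
in counterclockwise order, where $p, p'$ are white and $b, b'$ are
black. The disjoint open intervals $(p,b)$ and $(p',b')$ are the {\bf
upper intervals} of $Q$. We put $e(\widetilde{\alpha}, Q) := 1$ if
$U(\widetilde{\alpha})$ meets both of them, and
$e(\widetilde{\alpha}, Q) := 0$ otherwise.

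$2^o$ Let $\cQ$ be the quadrangulation of a column, and let
$c \in \cQ$. Choose a lift of $c$, and let $Q^+$ and $Q^-$ be the
lifted quadrilaterals on its upper and lower side. The {\bf shear
number} of an arc $\alpha$ at $c$ is
\begin{equation} \label{eqn:shear}
s_c(\alpha) := \sum_{\widetilde{\alpha}}
\bigl( e(\widetilde{\alpha}, Q^+) - e(\widetilde{\alpha}, Q^-) \bigr),
\end{equation}
where the sum is over all lifts of $\alpha$.
\end{defn}

The number $s_c(\alpha)$ depends on $\cQ$, but not on the chosen lift
of $c$. The arcs of $\cQ$ cut $\alpha$ into finitely many pieces, so
only finitely many lifts of $\alpha$ meet the interior of the hexagon
$Q^+ \cup Q^-$. The next lemma then shows that (\ref{eqn:shear}) has
only finitely many non-zero terms.

\begin{lemma} \label{lemma:local}
Let $P$ be an ideal polygon which is a union of finitely many lifted
quadrilaterals of $\cQ$. If $\widetilde{\alpha}$ does not meet the
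interior of $P$, then $e(\widetilde{\alpha}, Q)$ has the same value
for all the quadrilaterals $Q$ of $P$.
\end{lemma}

\begin{proof}
The vertices of $P$ cut the circle at infinity into open intervals,
and both endpoints of $\widetilde{\alpha}$ lie in the closure of one
of them, say $J$. An upper interval of a quadrilateral of $P$ either
contains $J$ or is disjoint from it.

If $U(\widetilde{\alpha}) \subseteq J$, then $U(\widetilde{\alpha})$
cannot meet two disjoint upper intervals, and all the values are 0.
Otherwise $U(\widetilde{\alpha})$ contains the complement of the
closure of $J$, so it meets every upper interval different from $J$.
Suppose that $J$ is itself an upper interval. Then
$\widetilde{\alpha}$ does not join the two endpoints of $J$, since
this would give $U(\widetilde{\alpha}) = J$. Hence
$U(\widetilde{\alpha})$ meets $J$ as well. Thus all the values are 1.
\end{proof}

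\begin{cor} \label{cor:unit}
Let $\widetilde{c}$ and $\widetilde{\alpha}$ be lifts of arcs
$c, \alpha \in \cQ$, and let $Q^+, Q^-$ be the quadrilaterals on the
upper and lower side of $\widetilde{c}$. Then
$e(\widetilde{\alpha}, Q^+) - e(\widetilde{\alpha}, Q^-)$ equals 1 if
$\widetilde{\alpha} = \widetilde{c}$, and equals 0 otherwise.
Consequently $s_c(c) = 1$, and $s_c(\alpha) = 0$ for
$\alpha \in \cQ \setminus \{c\}$.
\end{cor}

\begin{proof}
If $\widetilde{\alpha} \neq \widetilde{c}$, apply Lemma
\ref{lemma:local} to $Q^+ \cup Q^-$. The interval $U(\widetilde{c})$
contains both upper intervals of $Q^+$, and it is one of the two upper
intervals of $Q^-$. So $e(\widetilde{c}, Q^+) = 1$ and
$e(\widetilde{c}, Q^-) = 0$.
\end{proof}

\begin{prop} \label{prop:cusp}
For every arc $\alpha$ and every puncture $p \neq \infty$ we have
\[
\sum_{c \in \cQ \ \mathrm{starting \ at} \ p} s_c(\alpha) =
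\left\{ \begin{array}{ll}
1 & \mbox{if $\alpha$ starts at $p$,} \\
0 & \mbox{otherwise.}
\end{array} \right.
\]
\end{prop}

\begin{proof}
Fix an ideal point $w$ above $p$, and let $\Gamma \simeq \bZ$ be its
stabilizer in the group of deck transformations. List the lifts of
arcs of $\cQ$ which start at $w$ as $c_m = w v_m$ ($m \in \bZ$), in
such a way that $U(c_{m+1}) \subset U(c_m)$. Let $R_m$ be the
quadrilateral between $c_{m-1}$ and $c_m$. Its vertices, in
counterclockwise order, are $w, v_m, w_m, v_{m-1}$, for some white
point $w_m$. The quadrilaterals on the upper and lower side of $c_m$
are $R_{m+1}$ and $R_m$.

The sum in the statement is the sum of
$e(\widetilde{\alpha}, R_{m+1}) - e(\widetilde{\alpha}, R_m)$ over the
$\Gamma$-orbits of pairs $(c_m, \widetilde{\alpha})$, and only
finitely many orbits contribute. The group $\Gamma$ acts freely both
on the $c_m$ and on the lifts of $\alpha$. So we may instead let
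$\widetilde{\alpha}$ run over representatives of the $\Gamma$-orbits
of lifts, and let $m$ run over $\bZ$. For a fixed $\widetilde{\alpha}$
the sum over $m$ telescopes to
\begin{equation} \label{eqn:limits}
\lim_{m \to +\infty} e(\widetilde{\alpha}, R_m) -
\lim_{m \to -\infty} e(\widetilde{\alpha}, R_m) .
\end{equation}

The upper intervals of $R_m$ are $(w, v_m)$ and $(w_m, v_{m-1})$. As
$m \to +\infty$ they both shrink to $w$ from its counterclockwise
side. So the first limit is 1 exactly when $U(\widetilde{\alpha})$
contains the points immediately after $w$. As $m \to -\infty$ the
first interval exhausts the complement of $w$, while the second
shrinks to $w$ from the other side. So the second limit is 1 exactly
when $U(\widetilde{\alpha})$ contains the points immediately before
$w$. Since $w$ is white, it follows that (\ref{eqn:limits}) equals 1
if $\widetilde{\alpha}$ starts at $w$, and equals 0 otherwise.
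Finally, the lifts of $\alpha$ which start at $w$ form one
$\Gamma$-orbit if $\alpha$ starts at $p$, and there are none
otherwise.
\end{proof}

It remains to connect the numbers $e(\widetilde{\alpha}, Q)$ with
Section 3. Fix $g \in \Br_n$ and a lift of the polygon $g\Delta$,
whose vertices we again call $p_1, b_1, \ldots, p_n, b_n$. For a lift
$\widetilde{\alpha}$ of any arc, put
\begin{equation} \label{eqn:I}
I(\widetilde{\alpha}) := \{ k \mid U(\widetilde{\alpha}) \cap
(p_k, b_k) \neq \emptyset \} .
\end{equation}
This is a cyclic interval, because $U(\widetilde{\alpha})$ is
connected.

\begin{lemma} \label{lemma:gradient}
Let $Q_1, \ldots, Q_r$ be the quadrilaterals drawn in this polygon by
a maximal chain of $NC(n)$. On the corresponding chamber of $Y_n$ we
have
\[
\deg_{I(\widetilde{\alpha})} = \sum_{k=1}^r
e(\widetilde{\alpha}, Q_k) \, h_k .
\]
\end{lemma}

\begin{proof}
Write $I = I(\widetilde{\alpha})$. If $I$ is empty, then
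$U(\widetilde{\alpha})$ lies in one interval $(b_m, p_{m+1})$, so it
cannot meet both upper intervals of any $Q_k$. Both sides are then 0.

Assume that $I \neq \emptyset$, and describe $Q_k$ as in
(\ref{eqn:quad}). If the open interval $U(\widetilde{\alpha})$ meets
$(b_m, p_{m+1})$, then it also meets $(p_m, b_m)$ or
$(p_{m+1}, b_{m+1})$. It follows that $U(\widetilde{\alpha})$ meets
$(p_i, b_j)$ if and only if $I$ meets $[i,j]$, and likewise for
$[i',j']$. A cyclic interval which meets two disjoint cyclic intervals
contains an endpoint of each. Hence $e(\widetilde{\alpha}, Q_k) = 1$
if and only if $I$ meets both of the merged blocks $B$ and $B'$, that
is, if and only if $k \in A_I$.
\end{proof}

\section{The function \boldmath{$D$}, and proof of Theorem 1.1}

Throughout this section we fix a point $y \in K_n$. We will first
prescribe the gradient of $D( \cdot, y)$ on each column, and then
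integrate. For the quadrangulation $\cQ$ of a column and for
$c \in \cQ$, we denote
\[
s_c(y) := \sum_\alpha \ell_\alpha(y) \, s_c(\alpha) .
\]

\begin{lemma} \label{lemma:omega}
Let $x$ be a point of a column with quadrangulation $\cQ$. There are
unique real numbers $\omega_k(x)$, $k \in \bZ / r\bZ$, such that
\begin{equation} \label{eqn:omega1}
\omega_k(x) - \omega_l(x) = \ell_c(x) - s_c(y)
\end{equation}
whenever $c \in \cQ$ has $Q_k$ on its upper side and $Q_l$ on its
lower side, and such that
\begin{equation} \label{eqn:omega2}
\sum_{k \in \bZ / r\bZ} \omega_k(x) = \deg x - \deg y .
\end{equation}
For any vertex $g$ of the column, these numbers are already determined
by (\ref{eqn:omega2}) together with the equations (\ref{eqn:omega1})
for the inner chords of $g\Delta$.
\end{lemma}

\begin{proof}
Consider the graph dual to $\cQ$, with each edge oriented from the
lower to the upper side of its arc. It is a connected plane graph with
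one bounded face around each puncture $p \neq \infty$. The boundary of
this face is the directed cycle formed by the edges dual to the arcs
that start at $p$. By (\ref{eqn:weightsum}), the numbers $\ell_c(x)$
add up to 1 along this cycle. So do the numbers $s_c(y)$, by
Proposition \ref{prop:cusp} and by (\ref{eqn:weightsum}) applied to
$y$. The boundaries of the bounded faces span the cycle space of the
graph. Hence (\ref{eqn:omega1}) has a solution, unique up to an
additive constant, and (\ref{eqn:omega2}) fixes the constant. The last
assertion holds because the edges dual to the inner chords of
$g\Delta$ form a spanning tree.
\end{proof}

\begin{prop} \label{prop:primitive}
On every chart $V = V(g,a)$ there is a continuous function $F_V$ with
the following properties.

$1^o$ On the intersection of $V$ with any column, $F_V$ is a quadratic
polynomial in the heights, and
\begin{equation} \label{eqn:dF}
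dF_V = 2 \sum_{k \in \bZ / r\bZ} \omega_k \, dh_k .
\end{equation}

$2^o$ For every local geodesic $\gamma$ in $V$, the function
$F_V( \gamma(\theta)) - \theta^2$ is convex.
\end{prop}

\begin{proof}
Let $j = |g|$, and fix a lift of $g\Delta$. Let $E$ be the finite set
of all the lifts $\widetilde{\alpha}$, of arcs $\alpha$ with
$\ell_\alpha(y) > 0$, which meet the interior of this polygon. With
the intervals $I(\widetilde{\alpha})$ from (\ref{eqn:I}), we define
\begin{equation} \label{eqn:F}
F_V(x) := \| h(\overline{x}) \|^2
- 2 \sum_{\widetilde{\alpha} \in E} \ell_\alpha(y)
\deg_{I(\widetilde{\alpha})} \overline{x}
+ 2 \kappa \deg \overline{x} ,
\end{equation}
where the constant $\kappa$ is given by
\[
r \kappa = j - \deg y + \sum_{\widetilde{\alpha} \in E}
\ell_\alpha(y) \, |1_n|_{I(\widetilde{\alpha})} .
\]
The weights $\ell_\alpha(y)$ are positive, so $2^o$ follows from
Proposition \ref{prop:concave}.

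Now take a column which meets $V$, and regard
$Q_{j+1}, \ldots, Q_{j+r}$ as quadrilaterals in the lifted polygon. By
(\ref{eqn:chart}) and Lemma \ref{lemma:gradient}, on this column we
have $dF_V = 2 \sum_{k=j+1}^{j+r} \eta_k \, dh_k$, where
\[
\eta_k = h_k(x) - \sum_{\widetilde{\alpha} \in E} \ell_\alpha(y) \,
e(\widetilde{\alpha}, Q_k) + \kappa .
\]
Let $c$ be an inner chord, with $Q_k$ on its upper side and $Q_l$ on
its lower side. By Lemma \ref{lemma:local}, lifts which miss the
interior of the polygon contribute nothing to $s_c(y)$. In view of
(\ref{eqn:weight}) we obtain $\eta_k - \eta_l = \ell_c(x) - s_c(y)$.
Moreover $\sum_k e(\widetilde{\alpha}, Q_k) =
|1_n|_{I(\widetilde{\alpha})}$, so (\ref{eqn:chart}) and the choice of
$\kappa$ give $\sum_k \eta_k = \deg x - \deg y$. The last assertion of
Lemma \ref{lemma:omega} now shows that $\eta_k = \omega_k(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
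The right-hand side of (\ref{eqn:dF}) does not depend on the chart.
Hence for any two charts $V$ and $V'$, the difference $F_V - F_{V'}$
is locally constant on $V \cap V'$. Since $K_n$ is connected and
simply connected, there is a unique function $D( \cdot, y)$ on $K_n$
which vanishes at $y$ and differs from each $F_V$ by a locally
constant function.

Part $2^o$ follows from Proposition \ref{prop:primitive}, because
convexity is a local property. The action of $\Br_n$ carries columns,
quadrangulations, weights and shear numbers to the corresponding
objects, and it preserves $\deg x - \deg y$. So $D$ is invariant.

For $1^o$, take a column which contains $y$. Corollary \ref{cor:unit}
gives $s_c(y) = \ell_c(y)$ for all $c \in \cQ$. By (\ref{eqn:weight})
and Lemma \ref{lemma:omega} it follows that
$\omega_k(x) = h_k(x) - h_k(y)$. Integrating along the segment from
$y$ to $x$, we find
\begin{equation} \label{eqn:column}
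D(x,y) = \| h(x) - h(y) \|^2 = d(x,y)^2
\end{equation}
for every $x$ in this column.

For $3^o$, let $\gamma : [0, \lambda] \to K_n$ be a local geodesic
from $y$ to $x$. An initial segment of $\gamma$ lies in a simplex. So
the convex function $D(\gamma(\theta), y) - \theta^2$ vanishes for
small $\theta$, and is therefore non-negative. This proves that
\begin{equation} \label{eqn:length}
\lambda^2 \leq D(x,y) ,
\end{equation}
and in particular that $d^2 \leq D$.

Finally, let $z$ be a point with $d(z,y) \leq R$, in a column with
quadrangulation $\cQ$. By Corollary \ref{cor:unit},
\[
\ell_c(z) - s_c(y) = \sum_\alpha
\bigl( \ell_\alpha(z) - \ell_\alpha(y) \bigr) s_c(\alpha),
\qquad c \in \cQ .
\]
Changing one height by $t$ changes the family of weights by at most
$4|t|$ in the $\ell^1$ norm. Hence
$\sum_\alpha | \ell_\alpha(z) - \ell_\alpha(y) | \leq
4 \sqrt{r} \, d(z,y)$, and we also have
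$| \deg z - \deg y | \leq \sqrt{r} \, d(z,y)$. Up to the action of
$\Br_n$ there are only finitely many pairs of simplices at distance at
most $R$, so the shear numbers which occur above are bounded in terms
of $n$ and $R$. Equations (\ref{eqn:omega1}) and (\ref{eqn:omega2})
then give a constant $C = C(n,R)$ with
$\| \omega(z) \| \leq C^2 d(z,y)$. Integrating (\ref{eqn:dF}) along a
shortest path from $y$ to $x$ yields $D(x,y) \leq C^2 d(x,y)^2$
whenever $d(x,y) \leq R$.
\end{proof}

\begin{remark} \label{rem:example}
Let $n=4$, and let $y$ and $x$ be the vertices $\delta_\sigma$ given
by the atoms with blocks $\{1,3\}$ and $\{2,4\}$, respectively. On the
orthoscheme complex of the interval $[1, \delta]$, formula
(\ref{eqn:F}) becomes
\[
D( \cdot, y) = \| h \|^2 - 2 \bigl( \deg_{[1,3]} + \deg_{[3,1]} -
\deg \bigr) + 1 .
\]
Thus $D(x,y) = 4$. On the other hand, the path through the filtration
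with heights $(\frac13, \frac13, \frac13)$ shows that
$d(x,y)^2 \leq \frac83$. So $D$ and $d^2$ differ at the first pair of
partitions which cross each other.
\end{remark}

\section{Geodesics in \boldmath{$K_n$} and in the diagonal link}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Part $1^o$ follows from (\ref{eqn:length}) and Theorem
\ref{theorem1}.$3^o$. Part $3^o$ follows from $1^o$, since a
null-homotopic geodesic loop would lift to a local geodesic of $K_n$
with equal endpoints.

For $2^o$, let $\gamma : [0, \lambda] \to K_n$ be a local geodesic
from $y$ to $x$, and put $\mu := d(x,y) \leq \lambda$. For
$0 \leq t \leq 1$ let $z$ be the point of the straight segment at
distance $t\mu$ from $y$. By parts $1^o$ and $2^o$ of Theorem
\ref{theorem1},
\begin{align*}
D( \gamma(t\lambda), z)
& \leq (1-t) D(y,z) + t D(x,z) - t(1-t) \lambda^2 \\
& = t(1-t) ( \mu^2 - \lambda^2 ) \ \leq \ 0 .
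\end{align*}
Since $d^2 \leq D$, we conclude that $\gamma(t\lambda) = z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
We view $\Lambda_n$ inside $Y_n$, as in (\ref{eqn:link}). Let
$y := \zeta(0)$. For an inner chord $c = p_i b_j$ of $\Delta$, let
$\ell_c$ be the measure of the set of those $t \in \bR$ for which $c$
is a chord of $y(t)$. The interval attached to $c$ in (\ref{eqn:I}) is
$I(c) = [i,j]$. On the cone $\{ \deg = 0 \}$ over $\Lambda_n$ we
consider the function
\[
f := \sum_c \ell_c \, \deg_{I(c)} .
\]
It is positively homogeneous, and by Proposition \ref{prop:concave} it
is concave along local geodesics.

On a chamber which contains $y$, write $f = \sum_k a_k h_k$, with the
coefficients given by Lemma \ref{lemma:gradient}. Suppose that an
inner chord $c$ has $Q_k$ on its upper side and $Q_l$ on its lower
side. Corollary \ref{cor:unit} gives
$a_k - a_l = \ell_c = h_k(y) - h_l(y)$. So $a_k - h_k(y)$ is
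independent of $k$, and on this chamber
\begin{equation} \label{eqn:f}
f(x) = \langle h(x), h(y) \rangle \quad \mbox{when } \deg x = 0 .
\end{equation}

Let $0 < \theta < \pi$ be in the domain of $\zeta$. Develop the cone
over $\zeta |_{[0,\theta]}$ into a plane sector, with $y$ at $(1,0)$
and $\zeta(\theta)$ at $(\cos\theta, \sin\theta)$. The segment between
these two points is a local geodesic of $Y_n$. The function $f$ is
concave along it, and near $y$ it agrees with the first coordinate, by
(\ref{eqn:f}). Hence
\begin{equation} \label{eqn:cos}
f( \zeta(\theta) ) \leq \cos \theta ,
\end{equation}
and by continuity this also holds for $\theta = \pi$. As $f(y) = 1$,
the path $\zeta$ never returns to $y$. The same argument applies to
every subpath of $\zeta$, so $\zeta$ is injective.

Suppose now that $y$ lies in a boundary simplex. If $I$ is a cyclic
interval with $2 \leq |I| < n$, then $\beta_I$ has exactly one inner
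chord $c$, and $I(c) = I$. So the intervals which occur in $f$ are
totally ordered by inclusion. On any chamber, the corresponding sets
$A_I$ from Definition \ref{def:deg} are then totally ordered by
inclusion as well, and their cardinalities do not depend on the
chamber. It follows that the coefficient vectors of $f$ on any two
chambers are permutations of each other. By (\ref{eqn:f}), on each
maximal simplex of $\Lambda_n$ the function $f$ is thus the inner
product with a unit vector. Therefore $\arccos f$ is $1$-Lipschitz on
$\Lambda_n$, and (\ref{eqn:cos}) shows that the distance from $y$ to
$\zeta(\theta)$ is at least $\theta$. So $\zeta$ is a shortest path.

A closed local geodesic of length $L$ satisfies $L > \pi$, by the
injectivity proved above. If it passes through a point $y$ of a
boundary simplex, then the point reached from $y$ after time $\pi$ is
at distance $\pi$ from $y$. Hence $L - \pi \geq \pi$.
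\end{proof}

\section{The case of the annulus}

The results were stated for the braid groups of the disc. We conclude
by transferring them to the braid groups of the annulus and to two
families of affine Artin groups.

For $a \in \bR$, the formula $(T_a x)(t) := x(t-a)$ adds $a$ to all
the heights of $x \in K_n$. The maps $T_a$ commute with $\Br_n$ and
preserve each column, and they give an isometric splitting
\[
K_n = K_n^0 \times \bR, \qquad
K_n^0 := \{ x \in K_n \mid \deg x = 0 \} .
\]
We take the cross-sections of the columns as the maximal cells of
$K_n^0$. Weights are unchanged by $T_a$, so
$D(T_a x, T_a y) = D(x,y)$. A braid $g$ increases $\deg$ by $|g|$, and
the central element $\delta^n$ acts as $T_n$. Hence the formula
\[
g * x := T_{-|g|/r}(gx)
\]
defines a proper and cocompact isometric action of
$\Br_n / \langle \delta^n \rangle$ on $K_n^0$, which preserves $D$.

\begin{cor}
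Let $m \geq 2$, and let $G$ be an Artin group of type $B_m$,
$\widetilde{A}_m$ or $\widetilde{C}_m$. Then $G$ acts properly and
cocompactly, by isometries, on a contractible piecewise Euclidean
complex which carries a $G$-invariant function $D$ with the three
properties in Theorem \ref{theorem1}. In particular, this complex has
no geodesic loops.
\end{cor}

\begin{proof}
The Artin group of type $B_m$ is the group of braids with $m$ strands
in the annulus, which is the stabilizer of one puncture in
$\Br_{m+1}$. It has finite index, and we can use $K_{m+1}$.

The Artin groups of types $\widetilde{A}_m$ and $\widetilde{C}_m$
embed with finite index in the mapping class group of the sphere with
$m+3$ punctures, as groups of orientation-preserving classes which fix
a puncture (see \cite{CC05}). They are thus subgroups of finite index
in $\Br_{m+2} / \langle \delta^{m+2} \rangle$, and we can use
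$K_{m+2}^0$. Local geodesics of this factor are local geodesics of
$K_{m+2}$, so properties $2^o$ and $3^o$ are inherited, while $1^o$
follows from (\ref{eqn:column}).
\end{proof}

\begin{remark}
We do not obtain a counterpart of type D. Brady and McCammond
\cite{BM10} showed that the orthoscheme complex of the non-crossing
partition lattice of type $D_4$ is not CAT(0); this lattice is the
annular poset $NC^D(3,1)$ of \cite{NO09}. A function as in Theorem
\ref{theorem1} could therefore not be the squared distance in that
case, and it would be interesting to know whether one exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be03} D. Bessis, The dual braid monoid, {\em Ann. Sci.
\'Ecole Norm. Sup.} 36 (2003), 647--683.

\bibitem{BKL98} J. Birman, K.H. Ko, S.J. Lee, A new approach to the
word and conjugacy problems in the braid groups, {\em Adv. Math.} 139
(1998), 322--353.

\bibitem{Br01} T. Brady, A partial order on the symmetric group and
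new $K(\pi,1)$'s for the braid groups, {\em Adv. Math.} 161 (2001),
20--40.

\bibitem{BM10} T. Brady, J. McCammond, Braids, posets and
orthoschemes, {\em Algebr. Geom. Topol.} 10 (2010), 2277--2314.

\bibitem{BH99} M. Bridson, A. Haefliger, {\em Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{CC05} R. Charney, J. Crisp, Automorphism groups of some
affine and finite type Artin groups, {\em Math. Res. Lett.} 12 (2005),
321--333.

\bibitem{FT18} S. Fomin, D. Thurston, Cluster algebras and
triangulated surfaces. Part II: Lambda lengths, {\em Mem. Amer. Math.
Soc.} 255 (2018).

\bibitem{HKS16} T. Haettel, D. Kielak, P. Schwer, The 6-strand braid
group is CAT(0), {\em Geom. Dedicata} 182 (2016), 263--286.

\bibitem{J23} S. Jeong, The seven-strand braid group is CAT(0), {\em
Manuscripta Math.} 171 (2023).

\bibitem{NO09} A. Nica, I. Oancea, Posets of annular non-crossing
partitions of types B and D, {\em Discrete Math.} 309 (2009);
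arXiv:0705.3076.

\bibitem{PP26} D. Panov, A. Petrunin, Braid spaces have no geodesic
loops, arXiv:2610.27437.

\end{thebibliography}

\end{document}
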